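\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\amin}{\alpha_{\rm min}}
\DeclareMathOperator{\gap}{gap}

\title[Spectral gap of the inclusion process: a short proof]
{A short proof of the spectral gap bounds for the symmetric inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Sau proved that, on any finite weighted graph, the spectral gap of the
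symmetric inclusion process is at most that of a single random walk, and at
least $1\wedge\amin$ times as large, where $\amin$ is the smallest site weight.
We give a short proof of this theorem and of its counterpart for the Brownian
energy process. The lower bound takes two steps. The Cauchy--Schwarz inequality
and the Poincar\'e inequality of the walk remove the graph from the problem, and
a maximum principle settles the mean-field problem that remains. Systems with
different numbers of particles are never compared. A change of norm in the
second step shows, in addition, that the two gaps coincide whenever the weights
of the $n$ sites add up to at least $n-2$.
\end{abstract}

\maketitle

\section{Introduction, models, and main results}

For a few interacting particle systems, the relaxation time on an arbitrary
graph can be read off from the motion of one particle. The best known examples
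are the interchange and exclusion processes, for which this was conjectured by
Aldous and proved in \cite{CLR}.

The \emph{symmetric inclusion process} (SIP) of \cite{GKR,GKRV}, whose particles
attract each other, is another example when its site weights are not too small.
This is a theorem of Kim and Sau \cite{KS1}. The purpose of this note is to prove
their result, in full, by a shorter route.

\subsection{SIP and its spectral gap}
Let $G=(V,(c_{xy})_{x,y\in V})$ be a connected graph on $n\ge2$ sites, with
conductances $c_{xy}=c_{yx}\ge0$ and $c_{xx}=0$. Fix positive site weights
$\alpha=(\alpha_x)_{x\in V}$, and set
\[
 |\alpha|:=\sum_{x}\alpha_x\,,\qquad \amin:=\min_x\alpha_x\,,\qquad
 p_x:=\frac{\alpha_x}{|\alpha|}\,.
\]
Write $(e_x)_{x\in V}$ for the standard basis of $\R^V$. With $k\ge1$ particles,
SIP is the Markov chain on $\Xi_k:=\{\eta\in\N_0^V:\sum_x\eta_x=k\}$ generated by
\[
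 L_kf(\eta)=\sum_{x,y}c_{xy}\,\eta_x\,(\alpha_y+\eta_y)
 \big(f(\eta-e_x+e_y)-f(\eta)\big)\,.
\]
The chain is irreducible and reversible, and we denote by $\gap_k$ the second
smallest eigenvalue of $-L_k$. The case $k=1$ is the random walk with generator
\[
 A_\alpha\phi(x)=\sum_yc_{xy}\,\alpha_y\big(\phi(y)-\phi(x)\big)\,,
\]
which is reversible for $p$. Suppressing $G$ and $\alpha$ from the notation, we
put
\[
 \gap_{\rm RW}:=\gap_1\,,\qquad \gap_{\rm SIP}:=\inf_{k\ge2}\gap_k\,.
\]

\begin{theorem}[Kim and Sau \cite{KS1}]\label{th:SIP}
For all $G$ and $\alpha$,
\[
 (1\wedge\amin)\gap_{\rm RW}\le\gap_{\rm SIP}\le\gap_{\rm RW}\,.
\]
\end{theorem}

\begin{corollary}
If $\amin\ge1$, then $\gap_{\rm SIP}=\gap_{\rm RW}$.
\end{corollary}

Our proof gives the slightly larger factor $1\wedge\frac{2\amin}{1+\amin}$ at no
cost. With a few more lines, it shows that the total weight can take the place of
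the smallest one.

\begin{proposition}\label{pr:total}
For all $G$ and $\alpha$,
\[
 \gap_{\rm SIP}\ge
 \bigg(1\wedge\frac{2(|\alpha|+1)}{|\alpha|+n}\bigg)\gap_{\rm RW}\,.
\]
In particular, $\gap_{\rm SIP}=\gap_{\rm RW}$ whenever $|\alpha|\ge n-2$, and
$\gap_{\rm SIP}\ge\frac2n\gap_{\rm RW}$ always.
\end{proposition}

\subsection{BEP and its spectral gap}
The \emph{Brownian energy process} (BEP) \cite{GKRV} is the diffusion on the
simplex $\Delta:=\{z\in[0,\infty)^V:\sum_xz_x=1\}$ generated by
\begin{equation}\label{eq:BEP}
 \cL=\frac12\sum_{x,y}c_{xy}\big\{z_xz_y\,\partial_{xy}^2
 +(\alpha_xz_y-\alpha_yz_x)\,\partial_{xy}\big\}\,,\qquad
 \partial_{xy}:=\partial_x-\partial_y\,,
\end{equation}
where $\partial_x=\partial/\partial z_x$. It is reversible for the Dirichlet
distribution $\pi$ with parameters $\alpha$. Let $\gap_{\rm BEP}$ be the bottom
of the spectrum of $-\cL$ on the mean-zero functions in $L^2(\pi)$.

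\begin{theorem}[Kim and Sau \cite{KS1}]\label{th:BEP}
For all $G$ and $\alpha$,
\[
 (1\wedge\amin)\gap_{\rm RW}\le\gap_{\rm BEP}\le\gap_{\rm RW}\,.
\]
\end{theorem}

Proposition \ref{pr:total} holds for $\gap_{\rm BEP}$ as well.

\subsection{Related work, proof strategy, and open problems}

\subsubsection{Earlier results on SIP}
The lower bound in \cite{KS1} is obtained by freezing $k-1$ particles and moving
the last one. The resulting estimate applies only on the kernel of a creation
operator. To exploit it, Kim and Sau intertwine $L_k$ with $L_{k-1}$, prove
injectivity and adjointness properties of the intertwiners, split the function
space orthogonally, compare walks with perturbed site weights by the min-max
theorem, and argue by induction on $k$. In the sequel \cite{KS2}, they show that
$\gap_{\rm SIP}<\gap_{\rm RW}$ can occur for small weights. They also prove a
lower bound that is linear under a common rescaling of small weights. The last
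inequality of Proposition \ref{pr:total} is another bound of this kind.

\subsubsection{Stochastic exchange models}
The auxiliary dynamics in our proof is the mean-field version of the
\emph{harmonic process} \cite{FGK,FFG}. Kim, Quattropani and Sau \cite{KQS}
bound the gap of this process on any graph. They pass to a dual hidden parameter
model, in which eigenfunctions of degree at least two are dominated by a
quadratic function. Caputo, Quattropani and Sau \cite{CQS} use the hidden model
to show that, for a large class of exchange models, the gap is attained in degree
at most two. Those models evolve by random linear maps of the simplex, which is
not how BEP evolves.

\subsubsection{Discussion on proof strategy}
We regard a function of $k$ particles as a homogeneous polynomial of degree $k$,
and then proceed in two steps.
\begin{itemize}
 \item By Cauchy--Schwarz, the Dirichlet form dominates one in which a whole
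 portion of mass jumps across an edge. This portion moves as the original random
 walk, so the Poincar\'e inequality of the walk replaces $G$ by the complete
 graph (Lemma \ref{lem:comparison}).
 \item The gap of the resulting mean-field form is bounded by differentiating its
 eigenvalue equation twice and looking at a point where the second derivative is
 largest (Lemma \ref{lem:mean-field}).
\end{itemize}
The first step is valid for every test function, and $k$ stays fixed throughout.
For this reason, none of the ingredients of \cite{KS1} listed above is needed.

Several ideas are borrowed. The polynomial representation is known
\cite{GKRV,RS}, and the upper bound and the passage to BEP are in substance those
of \cite{KS1}. Reaching a mean-field model through the one-particle Poincar\'e
inequality is the method of Hermon and Salez \cite{HS} for zero-range processes,
which also inspired \cite{KS1}. The statement of Lemma \ref{lem:mean-field} is a
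special case of \cite[Theorem 1.2]{KQS}. We prove it directly, without duality,
by combining the quadratic domination idea of \cite{KQS} with a Euclidean
contraction of the kind used by Hauray \cite{Ha} for Kac's model, in the spirit
of \cite{CW}. To our knowledge, the comparison in Lemma \ref{lem:comparison}, the
resulting proof of Theorem \ref{th:SIP}, and Proposition \ref{pr:total} are new.

\subsubsection{Open problems}
Our argument does not decide the conjecture $\gap_{\rm SIP}=\gap_2$ stated in
\cite{KS2}, except where both sides are shown to equal $\gap_{\rm RW}$. We also
do not know whether the threshold $n-2$ in Proposition \ref{pr:total} can be
lowered.

\subsection{Structure of the paper}
Sections \ref{sec:UB} and \ref{sec:LB} contain the two halves of Theorem
\ref{th:SIP}, and Section \ref{sec:BEP} deduces Theorem \ref{th:BEP}. The
Appendix proves Proposition \ref{pr:total} and is not needed for either theorem.

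\section{Proof of upper bound in Theorem \ref{th:SIP}}\label{sec:UB}

Fix $k\ge1$. Let $\cP_k$ be the space of real homogeneous polynomials of degree
$k$ in $z\in\R^V$, and set $\one_k(z):=(\sum_xz_x)^k$. The formula
\[
 \varLambda f(z):=\sum_{\eta\in\Xi_k}f(\eta)\prod_x\frac{z_x^{\eta_x}}{\eta_x!}
\]
defines a linear bijection $\varLambda:\R^{\Xi_k}\to\cP_k$.

\begin{lemma}\label{lem:poly}
We have $\cL\varLambda=\varLambda L_k$. Hence, $L_k$ and $\cL|_{\cP_k}$ have the
same eigenvalues, with the same multiplicities.
\end{lemma}

\begin{proof}
Grouping the terms $(x,y)$ and $(y,x)$ shows that \eqref{eq:BEP} can be written as
\begin{equation}\label{eq:BEP2}
 \cL=\sum_{x,y}c_{xy}\,z_x\,(\alpha_y+z_y\partial_y)(\partial_y-\partial_x)\,.
\end{equation}
On the coefficients $f(\eta)$, the operators $\partial_x$, $z_y\partial_y$ and
$z_x$ produce $f(\eta+e_x)$, $\eta_yf(\eta)$ and $\eta_xf(\eta-e_x)$,
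respectively. Composing them as in \eqref{eq:BEP2} gives $L_kf(\eta)$.
\end{proof}

Let $\psi\ne0$ solve $A_\alpha\psi=-\gap_{\rm RW}\psi$, and put
$F(z):=\one_{k-1}(z)\sum_x\psi(x)z_x$. Every $\partial_{xy}$ annihilates
$\one_{k-1}$, so \eqref{eq:BEP2} gives
\[
 \cL F(z)=\one_{k-1}(z)\sum_xA_\alpha\psi(x)\,z_x=-\gap_{\rm RW}F(z)\,.
\]
Thus $\gap_{\rm RW}$ is a positive eigenvalue of $-L_k$, and
$\gap_k\le\gap_{\rm RW}$. This is the upper bound.

\section{Proof of lower bound in Theorem \ref{th:SIP}}\label{sec:LB}

\subsection{Preliminaries}
Take independent random variables
\[
 \zeta_x\sim{\rm Gamma}(\alpha_x,1)\,,\qquad
 U_x\sim{\rm Beta}(1,\alpha_x)\,,\qquad S,S'\sim{\rm Exp}(1)\,,
\]
where $x$ ranges over $V$. For every polynomial $\Phi$ on $\R^V\times\R$,
\begin{equation}\label{eq:size-bias}
 \E\big[\zeta_x\,\Phi(\zeta,U_x\zeta_x)\big]
 =\alpha_x\,\E\big[\Phi(\zeta+Se_x,S)\big]\,.
\end{equation}
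Indeed, the factor $\zeta_x/\alpha_x$ turns the law of $\zeta_x$ into
${\rm Gamma}(\alpha_x+1,1)$, which is the law of $\zeta_x+S$. Moreover,
$S/(\zeta_x+S)$ is independent of $\zeta_x+S$ and distributed as $U_x$.

Equip polynomials with the inner product
$\langle F,H\rangle:=\E[F(\zeta)H(\zeta)]$. The density $\rho$ of $\zeta$
satisfies $\partial_{xy}(z_xz_y\rho)=(\alpha_xz_y-\alpha_yz_x)\rho$, and
$z_xz_y\rho$ vanishes when $z_x=0$ or $z_y=0$. Integration by parts in
\eqref{eq:BEP} therefore yields
\begin{equation}\label{eq:form}
 \langle H,-\cL F\rangle=\frac12\sum_{x,y}c_{xy}\,
 \E\big[\zeta_x\zeta_y\,\partial_{xy}F(\zeta)\,\partial_{xy}H(\zeta)\big]\,.
\end{equation}
So $-\cL$ is symmetric and non-negative on $\cP_k$, and $\cL\one_k=0$. By Lemma
\ref{lem:poly},
\begin{equation}\label{eq:rayleigh}
 \gap_k=\min_{F\in\cP_k^0\setminus\{0\}}
 \frac{\langle F,-\cL F\rangle}{\langle F,F\rangle}\,,\qquad
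 \cP_k^0:=\{F\in\cP_k:\langle F,\one_k\rangle=0\}\,.
\end{equation}

\subsection{Comparison of Dirichlet forms}
Write $\nabla_{xy}F:=F(\zeta+Se_x)-F(\zeta+Se_y)$, and define
\[
 \cQ(F,H):=\frac12\sum_{x,y}\alpha_x\,p_y\,
 \E\bigg[\frac{\nabla_{xy}F\;\nabla_{xy}H}{S}\bigg]\,.
\]
This form does not involve the conductances. It is finite on polynomials, because
$\nabla_{xy}F/S$ is a polynomial in $(\zeta,S)$.

\begin{lemma}\label{lem:comparison}
Every polynomial $F$ satisfies
$\langle F,-\cL F\rangle\ge\gap_{\rm RW}\,\cQ(F,F)$.
\end{lemma}

\begin{proof}
Let $x\ne y$. Use \eqref{eq:size-bias} at $x$ and at $y$, change variables from
$(S,S')$ to $(s,r)=(S,S+S')$, and apply Cauchy--Schwarz to the integral in $s$:
\begin{align*}
 \E\big[\zeta_x\zeta_y\,(\partial_{xy}F)^2(\zeta)\big]
 &=\alpha_x\alpha_y\,\E\big[(\partial_{xy}F)^2(\zeta+Se_x+S'e_y)\big]\\
 &=\alpha_x\alpha_y\,\E\int_0^\infty e^{-r}\int_0^r
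   \Big(\frac{\dd}{\dd s}F\big(\zeta+se_x+(r-s)e_y\big)\Big)^2\dd s\,\dd r\\
 &\ge\alpha_x\alpha_y\,\E\bigg[\frac{(\nabla_{xy}F)^2}{S}\bigg]\,.
\end{align*}
Insert this in \eqref{eq:form}. The Poincar\'e inequality of the random walk says
that
\[
 \sum_{x,y}c_{xy}\,\alpha_x\alpha_y\big(\phi(x)-\phi(y)\big)^2
 \ge\gap_{\rm RW}\sum_{x,y}\alpha_x\,p_y\big(\phi(x)-\phi(y)\big)^2\,,
 \qquad\phi\in\R^V\,.
\]
Applying it under the expectation to $\phi(x)=F(\zeta+Se_x)$ proves the claim.
\end{proof}

\subsection{Maximum principle for the mean-field form}
Consider the random linear maps $M_{xy}z:=z+U_xz_x(e_y-e_x)$, which send a
fraction $U_x$ of the mass at $x$ to $y$. They preserve both the simplex $\Delta$
and its tangent space $T:=\{v\in\R^V:\sum_xv_x=0\}$. Set
\[
 \cG F(z):=\sum_{x,y}p_y\,\E\bigg[\frac{F(M_{xy}z)-F(z)}{U_x}\bigg]\,,
 \qquad z\in\R^V\,.
\]
For $F\in\cP_k$, the quotient is a polynomial in $(z,U_x)$, homogeneous of degree
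$k$ in $z$. Hence $\cG$ maps $\cP_k$ to itself, and we may differentiate under
the expectation. Taking $\Phi(z,s)=H(z)\{F(z+se_y-se_x)-F(z)\}/s$ in
\eqref{eq:size-bias}, and then symmetrizing in $x$ and $y$, we find
\begin{equation}\label{eq:generator}
 \langle H,-\cG F\rangle
 =\sum_{x,y}\alpha_x\,p_y\,
 \E\bigg[H(\zeta+Se_x)\,\frac{\nabla_{xy}F}{S}\bigg]=\cQ(F,H)\,.
\end{equation}

We need the action of $\cG$ in degrees one and two. First,
\begin{equation}\label{eq:drift}
 \sum_{x,y}p_y\,\frac{M_{xy}z-z}{U_x}=\sum_{x,y}p_y\,z_x(e_y-e_x)
 =\begin{cases}p-z&\text{if }z\in\Delta\,,\\-z&\text{if }z\in T\,.\end{cases}
\end{equation}
Next, let $N(v):=\|v\|^2$ be the squared Euclidean norm. Expand the square, and
use \eqref{eq:drift} for the cross term and $\E[U_x]=1/(1+\alpha_x)$ for the
quadratic one:
\begin{equation}\label{eq:square}
 \cG N(v)=-2N(v)+\sum_x\frac{v_x^2}{1+\alpha_x}\sum_yp_y\,N(e_y-e_x)\,,
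 \qquad v\in T\,.
\end{equation}
Since $N(e_y-e_x)\le2$, it follows that
\begin{equation}\label{eq:contraction}
 \cG N\le-\kappa N\quad\text{on }T\,,\qquad\text{with}\quad
 \kappa:=\frac{2\amin}{1+\amin}\,.
\end{equation}

\begin{lemma}\label{lem:mean-field}
Every $F\in\cP_k^0$ satisfies $\cQ(F,F)\ge(1\wedge\kappa)\,\langle F,F\rangle$.
\end{lemma}

\begin{proof}
By \eqref{eq:generator}, $\cG$ is symmetric on $\cP_k$. It annihilates $\one_k$,
so it preserves $\cP_k^0$. It is thus enough to show that $\gamma\ge1\wedge\kappa$
whenever $\cG F=-\gamma F$ with $0\ne F\in\cP_k^0$. Such an $F$ is not constant on
$\Delta$, since by homogeneity it would then be a multiple of $\one_k$. Put
\[
 h(z,v):=\frac{\dd^2}{\dd t^2}F(z+tv)\Big|_{t=0}\,,\qquad
 m:=\max\big\{|h(z,v)|:z\in\Delta,\ v\in T,\ N(v)=1\big\}\,,
\]
so that $h(z,v)\le mN(v)$ on $\Delta\times T$.

If $m=0$, then $F$ is affine on $\Delta$, and \eqref{eq:drift} gives
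$\cG F=F(p)-F$ there. Hence $(1-\gamma)F$ is constant on $\Delta$, which forces
$\gamma=1$.

If $m>0$, let $(z,v)$ attain the maximum. Replacing $F$ by $-F$ if necessary, we
have $h(z,v)=m=mN(v)$. Differentiate $-\gamma F=\cG F$ twice at $z$ in the
direction $v$. As the maps $M_{xy}$ are linear and preserve $\Delta$ and $T$,
\[
 -\gamma m=\sum_{x,y}p_y\,
 \E\bigg[\frac{h(M_{xy}z,M_{xy}v)-h(z,v)}{U_x}\bigg]
 \le m\,\cG N(v)\le-\kappa m\,,
\]
where the last step is \eqref{eq:contraction}. Therefore $\gamma\ge\kappa$.
\end{proof}

\subsection{Proof of lower bound in Theorem \ref{th:SIP}}
By \eqref{eq:rayleigh} and Lemmas \ref{lem:comparison} and \ref{lem:mean-field},
\begin{equation}\label{eq:final}
 \gap_k\ge(1\wedge\kappa)\gap_{\rm RW}\,,\qquad k\ge1\,.
\end{equation}
Finally, $\kappa\ge1$ if $\amin\ge1$, and $\kappa\ge\amin$ otherwise. \qed

\section{Proof of Theorem \ref{th:BEP}}\label{sec:BEP}

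Restriction to $\Delta$ identifies $\cP_k$ with the space $\cR_k$ of polynomial
functions of degree at most $k$ on $\Delta$. It commutes with $\cL$, which only
differentiates along $\Delta$. The vector $\zeta/\sum_x\zeta_x$ has law $\pi$ and
is independent of $\sum_x\zeta_x$, so on $\cP_k$ our inner product is a constant
multiple of that of $L^2(\pi)$. Thus $\cL|_{\cR_k}$ is symmetric in $L^2(\pi)$
and, by Lemma \ref{lem:poly}, similar to $L_k$.

The spaces $\cR_k$ increase with $k$, and their union is dense in $L^2(\pi)$.
Diagonalizing $\cL$ on them successively gives an orthonormal basis of
eigenfunctions, whence
\[
 \gap_{\rm BEP}=\inf_{k\ge1}\gap_k\,.
\]
The theorem follows, since Sections \ref{sec:UB} and \ref{sec:LB} bound $\gap_k$
for each $k\ge1$. \qed

\appendix
\section{A weighted norm and proof of Proposition \ref{pr:total}}

The identity \eqref{eq:square} holds for any positive definite quadratic form
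$N$. Likewise, the proof of Lemma \ref{lem:mean-field}, and hence
\eqref{eq:final}, works for any such $N$ and any $\kappa$ with
$\cG N\le-\kappa N$ on $T$. We choose
\[
 N(v):=\sum_xq_xv_x^2\,,\qquad
 q_x:=\frac1{b-1+(b+2/|\alpha|)\,\alpha_x}\,,\qquad
 b:=1\vee\frac{2(n-1)}{|\alpha|+n}\,.
\]
Since $b\ge1$, each $q_x$ is positive and the function
$t\mapsto t/(b-1+(b+2/|\alpha|)t)$ is concave on $(0,\infty)$. Jensen's inequality
for the uniform average over $V$ gives
\[
 \sum_yp_yq_y\le\frac1{b-1+(b+2/|\alpha|)\,|\alpha|/n}
 =\frac{n}{b\,(|\alpha|+n)-n+2}\le1\,.
\]
Consequently, by the definition of $q_x$,
\[
 \sum_yp_y\,N(e_y-e_x)=(1-2p_x)\,q_x+\sum_yp_yq_y
 \le(1-2p_x)\,q_x+1=b\,(1+\alpha_x)\,q_x\,.
\]
By \eqref{eq:square}, $\cG N\le-(2-b)N$ on $T$. So \eqref{eq:final} holds with
\[
 \kappa=2-b=1\wedge\frac{2(|\alpha|+1)}{|\alpha|+n}\,.
\]
This number is at least $2/n$, and it equals $1$ when $|\alpha|\ge n-2$. Together
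with the upper bound, this proves Proposition \ref{pr:total}. Its version for BEP
follows from Section \ref{sec:BEP}. \qed

\end{document}
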